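# A short proof that the Archimedean path is the unique energy minimizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rahman, Virág and Vizer proved that the Archimedean path is the unique path of least Wasserstein energy from the identity permuton to the reverse permuton. Their proof first realizes an arbitrary finite-energy path of measures as a continuous stochastic process with the same energy. We give a short proof that constructs no process. Both the lower bound and uniqueness come from one finite sum-of-squares identity. The identity also gives a stability estimate and solves the corresponding problem with any finite number of steps.

## 1. Introduction

### The theorem

A *permuton* is a probability measure on $[-1,1]^2$ with uniform marginals. If $U$ is uniform on $[-1,1]$, the laws of $(U,U)$ and $(U,-U)$ are the permutons $\mathbf{id}$ and $\mathbf{rev}$. The Wasserstein metric on compactly supported probability measures on $\mathbb R^2$ is given by
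$$W(\rho,\rho')^2=\inf\{\mathbb E|Z'-Z|^2: Z\sim\rho,\ Z'\sim\rho'\}.$$
The *energy* of a continuous path $\mu=(\mu_t)_{0\le t\le1}$ is
$$\mathcal E(\mu)=\sup_{0=t_0<\dots<t_n=1}\ \sum_{k=1}^n\frac{W(\mu_{t_{k-1}},\mu_{t_k})^2}{t_k-t_{k-1}}.$$

The *Archimedean measure* $\alpha$ is the projection to the plane of the uniform probability measure on the unit sphere of $\mathbb R^3$. It is invariant under orthogonal maps. By Archimedes' theorem, its projection onto each line through the origin is uniform on $[-1,1]$. The *Archimedean path* is
$$\mathbf A_t=\text{the law of }(P,\ P\cos\pi t+Q\sin\pi t),\qquad (P,Q)\sim\alpha .$$

**Theorem 1** (Rahman–Virág–Vizer [RVV, Theorem 3]). *Every path $\mu$ of permutons from $\mathbf{id}$ to $\mathbf{rev}$ satisfies*
$$\mathcal E(\mu)\ge\mathcal E(\mathbf A)=\pi^2/6 .$$
*If equality holds, then $\mu_t=\mathbf A_t$ for every $t$.*

### Previous work

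The only earlier proof of Theorem 1 that I know is the original one, which is also the source cited in the recent survey [BFW] and in [PT]. It has four parts.

1. A realization theorem [RVV, Theorem 5] produces a continuous process with marginals $\mu_t$ and energy exactly $\mathcal E(\mu)$. It is proved by gluing optimal couplings, taking a weak limit on an infinite product space, proving Hölder regularity of the sample paths, and extending them to all times. This is a form of the superposition principle for Wasserstein curves; see Lisini [L].
2. The energy of a real process is compared with the energy of its standard deviation, and the equality case is determined [RVV, Lemma 5.1].
3. The standard deviations in the two diagonal directions trace a path on a circle, where the energy minimizer is known and unique.
4. The measure $\alpha$ is identified from its projections.

There is a companion statement in which a process is given from the outset [RVV, Theorem 2]. As noted in [D] and [KV], it goes back to Brenier's work on generalized incompressible flows [B]. It does not apply directly to Theorem 1, where only the measures $\mu_t$ are given.

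### What is new

We replace parts 1–3 by Lemma 2 below. Its proof uses only the identity $2xy=x^2+y^2-(x-y)^2$ and the addition formulas for sine and cosine. The couplings in the lemma need not be optimal, and those for different time steps need not be related to each other. This is why no process is required.

The whole proof is in Section 2. Apart from the facts about $\alpha$ stated above, it assumes only that $W$ is a metric and that a probability measure is determined by its characteristic function.

Section 3, which is not needed for Theorem 1, gives two further results that I have not seen elsewhere:

- a quantitative form of Theorem 1 with the optimal exponent;
- the exact minimum, and all minimizers, for chains of $n$ steps. The case $n=2$ is [RVV, Theorem 4].

It also recovers the companion statement for processes.

The use of diagonal coordinates, of the constant second moment, and of projections in the last step comes from [RVV]. Lemma 2 is a discrete Wirtinger inequality of the type studied by Fan, Taussky and Todd [FTT], with its remainder retained. Dividing by the extremal sine or cosine to exhibit such a remainder is a classical device of Jacobi; compare [HLP, Chapter VII]. The observation made here is that the computation remains valid for a chain of measures.

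## 2. Proof of Theorem 1

### A change of coordinates

Put $c(t)=\cos(\pi t/2)$ and $s(t)=\sin(\pi t/2)$, and define
$$L_t(p,q)=\big(c(t)p+s(t)q,\ \ c(t)p-s(t)q\big).$$
Then
$$\langle L_t(p,q),L_u(p',q')\rangle=2c(t)c(u)\,pp'+2s(t)s(u)\,qq'.\tag{1}$$
We write $L\rho$ for the image of a measure $\rho$ under a map $L$.

The coordinates of $L_t$ are the projections onto the unit vectors at angles $\pm\pi t/2$. These vectors make an angle $\pi t$ with each other, so $\mathbf A_t=L_t\alpha$ by orthogonal invariance. For $S\sim\alpha$, each coordinate of $S$ has second moment $1/3$. Hence
$$W(\mathbf A_t,\mathbf A_u)^2\le\mathbb E|L_tS-L_uS|^2=\tfrac23\big[(c(t)-c(u))^2+(s(t)-s(u))^2\big]\le\tfrac{\pi^2}6(t-u)^2.\tag{2}$$
In particular, $\mathcal E(\mathbf A)\le\pi^2/6$.

Now let $\mu$ be any path of permutons from $\mathbf{id}$ to $\mathbf{rev}$. Define
$$M_t=L_t^{-1}\quad(0<t<1),\qquad M_0(x,y)=(x,0),\qquad M_1(x,y)=(0,x),$$
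and put $\nu_t=M_t\mu_t$. For every $t\in[0,1]$ we have $L_tM_tz=z$ on the support of $\mu_t$, so $\mu_t=L_t\nu_t$. We will show that any motion of $\nu_t$ during $0<t<1$ costs energy in excess of $\pi^2/6$.

### The identity

Fix $n\ge2$, and write $h=\pi/(2n)$, $c_k=\cos kh$ and $s_k=\sin kh$. For each $k=1,\dots,n$ separately, choose any coupling $(Z_k,Z_k')$ of $\mu_{(k-1)/n}$ and $\mu_{k/n}$. Then
$$S_k=(P_k,Q_k)=M_{(k-1)/n}Z_k,\qquad S_k'=(P_k',Q_k')=M_{k/n}Z_k'$$
is a coupling of $\nu_{(k-1)/n}$ and $\nu_{k/n}$. Put
$$D_k=c_{k-1}c_k\,\mathbb E(P_k'-P_k)^2+s_{k-1}s_k\,\mathbb E(Q_k'-Q_k)^2\ \ge 0 .$$

**Lemma 2.** *With $e_n=\frac43n^2(1-\cos h)$, we have*
$$n\sum_{k=1}^n\mathbb E|Z_k'-Z_k|^2=e_n+2n\sum_{k=1}^nD_k.\tag{3}$$

*Proof.* Let $p_j$ and $q_j$ be the second moments of the two coordinates under $\nu_{j/n}$. A random point $Z$ whose law is a permuton has $\mathbb E|Z|^2=2/3$. So (1) gives
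$$c_j^2p_j+s_j^2q_j=\tfrac13\qquad(0\le j\le n).$$
By (1) and the identity $2xy=x^2+y^2-(x-y)^2$,
$$\mathbb E\langle Z_k,Z_k'\rangle=c_{k-1}c_k(p_{k-1}+p_k)+s_{k-1}s_k(q_{k-1}+q_k)-D_k .$$
Sum over $k$ and collect the terms containing $p_j$ or $q_j$. For $0<j<n$ they contribute
$$c_j(c_{j-1}+c_{j+1})p_j+s_j(s_{j-1}+s_{j+1})q_j=2\cos h\,(c_j^2p_j+s_j^2q_j)=\tfrac23\cos h .$$
Since $s_0=c_n=0$, the two endpoints contribute $c_1p_0=\frac13\cos h$ and $s_{n-1}q_n=\frac13\cos h$. Therefore
$$\sum_k\mathbb E\langle Z_k,Z_k'\rangle=\tfrac23n\cos h-\sum_kD_k .$$
Now use $\mathbb E|Z_k'-Z_k|^2=\frac43-2\,\mathbb E\langle Z_k,Z_k'\rangle$. ∎

### The lower bound

Fix rationals $0<a<b<1$, and let $n$ be a common denominator. Put $m=\min\{s(a)^2,c(b)^2\}>0$. For $an<k\le bn$, both weights in $D_k$ are at least $m$. The Cauchy–Schwarz and triangle inequalities give
$$n\sum_{k=1}^nD_k\ \ge\ mn\sum_{an<k\le bn}W(\nu_{(k-1)/n},\nu_{k/n})^2\ \ge\ m\,W(\nu_a,\nu_b)^2.\tag{4}$$
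Insert this in (3) and take the infimum over each of the $n$ couplings:
$$\mathcal E(\mu)\ \ge\ n\sum_{k=1}^nW(\mu_{(k-1)/n},\mu_{k/n})^2\ \ge\ e_n+2m\,W(\nu_a,\nu_b)^2 .$$
Let $n\to\infty$ through common denominators of $a$ and $b$. Since $e_n\to\pi^2/6$,
$$\mathcal E(\mu)\ \ge\ \frac{\pi^2}6+2m\,W(\nu_a,\nu_b)^2.\tag{5}$$
Together with (2), this proves $\mathcal E(\mu)\ge\mathcal E(\mathbf A)=\pi^2/6$.

### Uniqueness

Suppose $\mathcal E(\mu)=\pi^2/6$. By (5), $\nu_t$ is one and the same measure $\nu$ for all rational $t\in(0,1)$. For these $t$, the measure $L_t\nu=\mu_t$ has uniform marginals. This says that the projections of $\nu$ in the directions $\pm\pi t/2$ are uniform on $[-1,1]$.

The characteristic functions of $\nu$ and $\alpha$ therefore agree on the lines through the origin in these directions. The union of these lines is dense in the plane, and characteristic functions are continuous, so $\nu=\alpha$. Hence $\mu_t=L_t\alpha=\mathbf A_t$ for rational $t\in(0,1)$, and by continuity for all $t\in[0,1]$. This proves Theorem 1. ∎

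## 3. Further consequences of the identity

### Stability

Write $\hat\rho(\xi)=\int e^{i\langle\xi,z\rangle}\,d\rho(z)$.

**Theorem 3.** *Let $\mu$ be a path of permutons from $\mathbf{id}$ to $\mathbf{rev}$ with $\mathcal E(\mu)=\pi^2/6+\varepsilon<\infty$. Then, for all $t\in[0,1]$ and $\xi\in\mathbb R^2$,*
$$|\hat\mu_t(\xi)-\hat{\mathbf A}_t(\xi)|\le(1+\sqrt2)\,|\xi|\,\varepsilon^{1/2}.$$
*The exponent $1/2$ cannot be increased, whatever the constant.*

*Proof.* Let $\nu=\nu_{1/2}$. Fix a rational $t\in(0,1)$, and let $n$ be a common denominator of $t$ and $1/2$. Let $K$ be the set of $k$ for which the interval $[(k-1)/n,k/n]$ lies between $t$ and $1/2$. Then $|K|\le n/2$.

Let $k\in K$. If $t<1/2$, then $c_{k-1}c_k\ge1/2$ and $s_{k-1}s_k\ge s(t)^2$. If $t>1/2$, then $c_{k-1}c_k\ge c(t)^2$ and $s_{k-1}s_k\ge1/2$. In both cases, (1) gives
$$\mathbb E|L_tS_k'-L_tS_k|^2\le4D_k .$$
Since $|e^{ix}-e^{iy}|\le|x-y|$, the characteristic functions of $L_t\nu_{(k-1)/n}$ and $L_t\nu_{k/n}$ differ at $\xi$ by at most $2|\xi|D_k^{1/2}$. Summing over $K$,
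$$|\hat\mu_t(\xi)-\hat\nu(L_t^{\mathsf T}\xi)|\le2|\xi|\sum_{k\in K}D_k^{1/2}\le|\xi|\Big(2n\sum_{k=1}^nD_k\Big)^{1/2}.$$
By (3), the infimum of $2n\sum_kD_k$ over the couplings is at most $\mathcal E(\mu)-e_n$. This tends to $\varepsilon$ as $n\to\infty$, so
$$|\hat\mu_t(\xi)-\hat\nu(L_t^{\mathsf T}\xi)|\le|\xi|\,\varepsilon^{1/2}.\tag{6}$$

If $\xi$ lies on a coordinate axis, then $|L_t^{\mathsf T}\xi|=|\xi|$. In that case also $\hat\mu_t(\xi)=\hat{\mathbf A}_t(\xi)=\hat\alpha(L_t^{\mathsf T}\xi)$, because $\mu_t$ and $\mathbf A_t$ have the same marginals. Thus (6) gives
$$|\hat\nu(\eta)-\hat\alpha(\eta)|\le|\eta|\,\varepsilon^{1/2}\tag{7}$$
for a dense set of $\eta$, and hence for all $\eta$.

For general $\xi$, apply (7) with $\eta=L_t^{\mathsf T}\xi$, which satisfies $|\eta|\le\sqrt2\,|\xi|$, and add (6). This proves the estimate for rational $t\in(0,1)$. Continuity extends it to all $t$.

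For sharpness, let $0<\delta<1/2$. Let $\tau$ be the piecewise linear function through $(0,0)$, $(\frac12,\frac12+\delta)$ and $(1,1)$, and take $\mu_t=\mathbf A_{\tau(t)}$. By (2) and Cauchy–Schwarz,
$$\mathcal E(\mu)\le\frac{\pi^2}6\int_0^1\tau'(t)^2\,dt=\frac{\pi^2}6(1+4\delta^2),$$
so $\varepsilon=O(\delta^2)$. On the other hand, $\hat{\mathbf A}_t(1,1)=\sin(2c(t))/(2c(t))$ has nonzero derivative at $t=1/2$. So $|\hat\mu_{1/2}(1,1)-\hat{\mathbf A}_{1/2}(1,1)|$ is of exact order $\delta$ as $\delta\to0$. ∎

Taking $\varepsilon=0$ gives a second derivation of uniqueness from Lemma 2. It does not use even the triangle inequality for $W$.

### Chains with finitely many steps

**Theorem 4.** *Let $n\ge2$, and let $\mathbf{id}=\mu_0,\mu_{1/n},\dots,\mu_1=\mathbf{rev}$ be permutons. Then*
$$\sum_{k=1}^nW(\mu_{(k-1)/n},\mu_{k/n})^2\ \ge\ \frac{4n}3\Big(1-\cos\frac\pi{2n}\Big).$$
*Equality holds if and only if there is a probability measure $\nu$ with $\mu_{k/n}=L_{k/n}\nu$ for all $0\le k\le n$. In particular, the bound is attained by taking $\nu=\alpha$.*

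*Proof.* Lemma 2 involves only the measures $\mu_{k/n}$, so it applies and gives the inequality.

Suppose equality holds. Choose optimal couplings, which exist because the set of couplings of two permutons is weakly compact. Then every $D_k$ vanishes. For $1<k<n$, both weights in $D_k$ are positive. So $\nu_{1/n},\dots,\nu_{(n-1)/n}$ all equal one measure $\nu$. The equation $D_1=0$ forces the first marginal of $\nu$ to be uniform, so $L_0\nu=\mathbf{id}$. Likewise $D_n=0$ forces the second marginal to be uniform, so $L_1\nu=\mathbf{rev}$.

Conversely, given such a $\nu$, take $S\sim\nu$. The couplings $(L_{(k-1)/n}S,L_{k/n}S)$ make every $D_k$ vanish. ∎

For $n=2$, note that $L_{1/2}$ is its own inverse. Theorem 4 then says that every permuton $\rho$ satisfies
$$W(\mathbf{id},\rho)^2+W(\rho,\mathbf{rev})^2\ge\frac{8-4\sqrt2}3 .$$
Equality holds exactly when the law of $\big(\frac{X+Y}{\sqrt2},\frac{X-Y}{\sqrt2}\big)$, for $(X,Y)\sim\rho$, is again a permuton. This is [RVV, Theorem 4].

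### The statement for processes

A *permuton process* is a process $(X(t))_{0\le t\le1}$ with continuous sample paths such that each $X(t)$ is uniform on $[-1,1]$. Its energy is defined as before, with the $L^2$ distance in place of $W$.

**Corollary 5** ([B]; [RVV, Theorem 2]). *A permuton process with $X(1)=-X(0)$ has energy at least $\pi^2/3$. Equality holds if and only if it has the law of the Archimedean process $t\mapsto P\cos\pi t+Q\sin\pi t$, where $(P,Q)\sim\alpha$.*

*Proof.* Fold the process at time $1/2$ by setting
$$Z(t)=\Big(X\big(\tfrac{1+t}2\big),\ X\big(\tfrac{1-t}2\big)\Big),\qquad S(t)=M_tZ(t).$$
The laws of $Z(t)$ form a path of permutons from $\mathbf{id}$ to $\mathbf{rev}$. Apply Lemma 2 with $Z_k=Z((k-1)/n)$ and $Z_k'=Z(k/n)$. Twice the left side of (3) is the energy sum of $X$ for the partition into $2n$ equal parts. Arguing as in (4) and (5), with the $L^2$ distance in place of $W$, we get
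$$\mathcal E(X)\ge\frac{\pi^2}3+4m\,\mathbb E|S(b)-S(a)|^2$$
for all rationals $0<a<b<1$.

If $\mathcal E(X)=\pi^2/3$, then almost surely $S(t)$ equals one random vector $(P,Q)$ for all rational $t\in(0,1)$. Its law is $\alpha$, by the uniqueness argument of Section 2. By continuity, almost surely $Z(t)=L_t(P,Q)$ for all $t$. Unfolding gives $X(u)=-Q\cos\pi u+P\sin\pi u$, and $(-Q,P)\sim\alpha$.

Conversely, the increment of the Archimedean process between times $t$ and $u$ has second moment $\frac43\sin^2(\pi(t-u)/2)\le\frac{\pi^2}3(t-u)^2$. So its energy is at most $\pi^2/3$. ∎
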